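\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Epi}{\mathsf{Epi}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Epimorphisms onto direct products]{A short proof of the undecidability of epimorphisms onto direct products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ and $B$ be finitely presented groups, each having a non-abelian free quotient. We give a short proof that no algorithm decides whether a torsion-free $C'(\frac16)$ small cancellation group maps onto $A\times B$. For $A=Q$ and $B=Q^{m-1}$ this recovers a theorem of Tsouvalas, without its hypotheses on residual solvability and on centralizers. The proof counts the components of a graph whose vertices are the epimorphisms onto the free group of rank $2$.
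\end{abstract}

\maketitle

\section{Introduction}

The epimorphism problem for a group $P$ asks whether a group, given by a finite presentation, maps onto $P$. For trivial $P$ it is undecidable, by the Adian--Rabin theorem \cite{Adian,Rabin}. It is decidable when $P$ is free of finite rank, by work of Razborov \cite{Razborov} (see \cite[Lem. 5.2]{ESW}), and Friedl--L\"oh \cite{FL} solved it for virtually cyclic groups and for direct products of a finite group with a finitely generated abelian group. Further results are surveyed in \cite[\S 5]{ESW}. Tsouvalas \cite{Tsouvalas} showed that for certain direct powers $P=Q^m$ the problem is undecidable even if the input is known to be hyperbolic.

The purpose of this article is to give a simpler proof of that result, which also applies to more targets. We write $F_2$ for the free group with basis $\{a,b\}$, and $\Epi(G,H)$ for the set of surjective homomorphisms $G\rightarrow H$.

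\begin{theorem}\label{main}
Let $A$ and $B$ be finitely presented groups, both of which map onto $F_2$. There is a recursive sequence of finite presentations $\Gamma_n=\langle Z\mid \mathcal{R}_n\rangle$, $n\in\mathbb{N}$, in which neither $Z$ nor $|\mathcal{R}_n|$ depends on $n$, such that:
\begin{enumerate}
\item each presentation is $C'(\frac16)$, and each $\Gamma_n$ is torsion-free and hyperbolic;
\item the integers $n$ with $\Epi(\Gamma_n,A\times B)\neq\emptyset$ form a recursively enumerable, non-recursive set.
\end{enumerate}
\end{theorem}

The choice $A=Q$, $B=Q^{m-1}$ gives the following.

\begin{corollary}\label{powers}
If $Q$ is a finitely presented group that maps onto $F_2$ and $m\geq 2$, then the conclusion of Theorem \ref{main} holds with $Q^m$ in place of $A\times B$.
\end{corollary}

The main theorem of Tsouvalas \cite[Thm. 1.1]{Tsouvalas} is Corollary \ref{powers} under two further assumptions: $Q$ is virtually residually solvable, and its non-cyclic free subgroups have trivial centralizers. The corollary also contains \cite[Thm. 1.2]{Tsouvalas}, and shows that the input groups there can be taken hyperbolic. We do not treat the separate result \cite[Thm. 1.3]{Tsouvalas}, where the target is a fiber product.

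Our reduction follows the plan of \cite{Tsouvalas}. One starts from Miller's two-generator presentations, for which triviality is undecidable, encodes each of them by commutation relations, and applies the Rips construction. The encoding rests on the fiber products of Mihailova \cite{Mihailova}, as used by Miller \cite{Miller71} for the generation problem in a product of two free groups. The difficulty is to exclude \emph{all} epimorphisms onto the target when the encoded group is non-trivial. In \cite{Tsouvalas} this takes a refinement of the Rips construction adapted to $Q$, an analysis of the projections to the factors of $Q^m$, and an induction on $m$. The Hopf property of $Q$ is also used, see \cite[Lem. 3.1]{Tsouvalas}.

We replace these steps by a comparison of the epimorphisms from $\Gamma_n$ and from $A\times B$ onto $F_2$. These are the vertices of two graphs with finitely many components. An epimorphism $\Gamma_n\rightarrow A\times B$ would make the graphs isomorphic, whereas the first has fewer components than the second if the encoded group is non-trivial. Since only maps onto $F_2$ have to be controlled, the original Rips construction suffices.

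\section{The Rips construction}

We write $\mathsf{F}(X)$ for the free group with basis $X$ and $\ncl{U}$ for the normal closure of a subset $U$ of a group. Our reference for free groups and small cancellation theory is \cite{LS}. Three classical properties of $F_2$ will be used: it is residually finite, its non-trivial elements have cyclic centralizers, and its finitely generated normal subgroups of infinite index are trivial.

We recall the construction of Rips in its original form. The relators of the input are given as a list, in which repetitions and trivial words are allowed.

\begin{theorem}[Rips \cite{Rips}]\label{rips}
From a finite presentation $W=\langle X\mid r_1,\ldots,r_s\rangle$ with $X\neq\emptyset$, one can compute positive words $p_j$ and $p_{z,e}$ in two new letters $x,y$ such that
$$\Gamma=\big\langle X\sqcup\{x,y\}\ \big|\ r_jp_j,\ zez^{-1}p_{z,e}\quad (1\leq j\leq s,\ z\in X^{\pm1},\ e\in\{x,y\})\big\rangle$$
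is a $C'(\frac16)$ presentation with $s+4|X|$ distinct relators, none of which is a proper power.
\end{theorem}

Such a group $\Gamma$ is hyperbolic \cite{Gromov} and torsion-free \cite[Ch. V, Thm. 10.1]{LS}. The relators show that $N=\langle x,y\rangle$ is normal in $\Gamma$ and that $\Gamma/N=W$.

\begin{proposition}\label{factor}
Every epimorphism $f:\Gamma\rightarrow F_2$ factors through $W$.
\end{proposition}

\begin{proof}
As $p_{z,x}$ is positive, the relator $zxz^{-1}p_{z,x}$ gives a non-trivial linear relation between the images of $f(x)$ and $f(y)$ in the abelianization $\mathbb{Z}^2$ of $F_2$. Hence $f(N)$ has infinite index in $F_2$. Being finitely generated and normal, it is trivial.
\end{proof}

\section{Proof of the theorem}

The first lemma isolates an observation from the proof of \cite[Lem. 3.1]{Tsouvalas}.

\begin{lemma}\label{commuting}
Let $U,V$ be subsets of a group $H$ such that $[u,v]=1$ for all $u\in U$, $v\in V$, and $H/\ncl{U\cup V}$ is perfect. Then every epimorphism $f:H\rightarrow F_2$ is trivial on $U$ or on $V$.
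\end{lemma}

\begin{proof}
Suppose that $f(u)\neq 1$ and $f(v)\neq 1$ for some $u\in U$ and $v\in V$. These two elements commute, so they have the same cyclic centralizer $C$, which therefore contains $f(U)$ and $f(V)$. Then $F_2/\ncl{C}$ is a quotient of $H/\ncl{U\cup V}$ with infinite abelianization, a contradiction.
\end{proof}

For a finitely generated group $H$, let $\E(H)$ be the graph (with loops) whose vertex set is $\Epi(H,F_2)$, and in which $f$ and $g$ are \emph{adjacent} if the homomorphism
$$(f,g):H\rightarrow F_2\times F_2$$
is not surjective. For every non-trivial homomorphism $q$ from $F_2$ to any group,
\begin{equation}\label{adjacent}
q\circ f=q\circ g\ \Longrightarrow\ f\text{ and }g\text{ are adjacent},
\end{equation}
since the image of $(f,g)$ then misses every $(w,1)$ with $q(w)\neq 1$. Apply this to a fixed epimorphism $q:F_2\rightarrow\mathbb{Z}/2$. As there are only finitely many homomorphisms $H\rightarrow \mathbb{Z}/2$, we see that $\E(H)$ has \emph{finitely many connected components}.

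The next lemma is the main step. Its proof begins with the counting argument that is familiar from Mal'cev's theorem \cite{Malcev} on the Hopf property of finitely generated residually finite groups.

\begin{lemma}\label{components}
Let $\rho:\Gamma\rightarrow P$ be a homomorphism of finitely generated groups, not assumed to be onto, such that
$$\E(\Gamma)=\{f\circ\rho: f\in \E(P)\}.$$
If $\Epi(\Gamma,P)\neq\emptyset$, then $f\mapsto f\circ\rho$ sends distinct components of $\E(P)$ into distinct components of $\E(\Gamma)$.
\end{lemma}

\begin{proof}
Let $\phi:\Gamma\rightarrow P$ be an epimorphism. For a finite group $S$ and $H\in\{\Gamma,P\}$, consider the finite set
$$\E_S(H):=\big\{q\circ f: f\in\E(H),\ q\in\mathsf{Hom}(F_2,S)\big\}\subset\mathsf{Hom}(H,S).$$
Precomposition with $\rho$ maps $\E_S(P)$ onto $\E_S(\Gamma)$, so $|\E_S(\Gamma)|\leq|\E_S(P)|$. Precomposition with $\phi$ is an injection $\E_S(P)\rightarrow\E_S(\Gamma)$, and must therefore be a bijection. Thus, for each $h\in\E(\Gamma)$, the subgroup $h(\ker\phi)$ has trivial image in every finite quotient of $F_2$. By residual finiteness it is trivial, so $h$ factors through $\phi$.

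It follows that $f\mapsto f\circ\phi$ is a bijection $\E(P)\rightarrow\E(\Gamma)$. It is an isomorphism of graphs, because $(f,g)$ and $(f,g)\circ\phi$ have the same image. So the two graphs have the same finite number of components.

The map $f\mapsto f\circ\rho$ is surjective on vertices. It sends adjacent vertices to adjacent vertices, because the image of $(f,g)\circ\rho$ lies in that of $(f,g)$. Hence it induces a surjection between the two sets of components, and this surjection must be a bijection.
\end{proof}

\subsection{Undecidability}
As in \cite{Tsouvalas}, the source of undecidability is the two-generator form of the Adian--Rabin theorem.

\begin{theorem}[Miller {\cite[Lem. 3.6]{Miller}}]\label{miller}
There are an integer $k$ and a recursive sequence of presentations
$$G_n=\langle a,b\mid w_{n,1},\ldots,w_{n,k}\rangle,\qquad n\in\mathbb{N},$$
of perfect groups, such that $\{n: G_n=\{1\}\}$ is recursively enumerable and non-recursive.
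\end{theorem}

\begin{rmk}
To get this statement from the cited lemma, fix a finitely presented group $K$ with unsolvable word problem \cite{Novikov,Boone}. The lemma effectively assigns to each word $w$ in the generators of $K$ a two-generator presentation, with a fixed number of relators, whose group is trivial exactly when $w=1$ in $K$. Perfectness needs no separate verification: it is decidable, so any non-perfect terms could be deleted from the sequence.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{main}]
Fix epimorphisms $\theta_A:A\rightarrow F_2$ and $\theta_B:B\rightarrow F_2$. The group $A$ is generated by lifts of $a,b$ together with finitely many elements of $\ker\theta_A$, and likewise for $B$. So we may fix finite presentations
$$A=\langle a,b,X_A\mid\mathcal{R}_A\rangle,\qquad B=\langle a,b,X_B\mid\mathcal{R}_B\rangle$$
in which $\theta_A$ and $\theta_B$ are given by deleting the letters of $X_A$ and $X_B$ respectively. In particular, this deletion makes the words of $\mathcal{R}_A$ and $\mathcal{R}_B$ freely trivial.

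Let $G_n$ be as in Theorem \ref{miller}. Put $X:=\{a,b\}\sqcup X_A\sqcup X_B\sqcup\{t_1,\ldots,t_k\}$ and form two lists of elements of $\mathsf{F}(X)$,
$$U:=\big(\mathcal{R}_A,\ X_B,\ t_1,\ldots,t_k\big),\qquad V_n:=\big(\mathcal{R}_B,\ X_A,\ t_1^{-1}w_{n,1},\ldots,t_k^{-1}w_{n,k}\big).$$
Eliminating the redundant generators gives
\begin{equation}\label{quotients}
\langle X\mid U\rangle=A,\qquad \langle X\mid V_n\rangle=B,\qquad \langle X\mid U,V_n\rangle=G_n.
\end{equation}
Let $\Gamma_n=\langle Z\mid\mathcal{R}_n\rangle$ be the result of applying Theorem \ref{rips} to
$$W_n:=\big\langle X\ \big|\ [u,v]\quad (u\in U,\ v\in V_n)\big\rangle.$$
This sequence is recursive and satisfies the first assertion of the theorem. Neither $Z=X\sqcup\{x,y\}$ nor $|\mathcal{R}_n|=|U||V_n|+4|X|$ depends on $n$. By Theorem \ref{miller}, it remains to show that $\Gamma_n$ maps onto $P:=A\times B$ if and only if $G_n$ is trivial.

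By (\ref{quotients}), there are natural epimorphisms $\alpha:\Gamma_n\rightarrow W_n\rightarrow A$ and $\beta:\Gamma_n\rightarrow W_n\rightarrow B$, and $\Gamma_n/(\ker\alpha\cdot\ker\beta)=G_n$. Set $\rho:=(\alpha,\beta):\Gamma_n\rightarrow P$.

\medskip
\noindent\emph{The case where $G_n$ is trivial.} Here $\Gamma_n=\ker\alpha\cdot\ker\beta$, so $\rho(\ker\beta)=A\times\{1\}$ and $\rho(\ker\alpha)=\{1\}\times B$. Thus $\rho$ is onto.

\medskip
\noindent\emph{The case where $G_n$ is non-trivial.} Since $G_n$ is perfect, Lemma \ref{commuting} applies to the images of $U$ and $V_n$ in $W_n$. Together with Proposition \ref{factor}, it gives
$$\E(\Gamma_n)=\big(\E(A)\circ\alpha\big)\cup\big(\E(B)\circ\beta\big).$$
The same lemma, applied to the two direct factors of $P$, gives
\begin{equation}\label{sides}
\E(P)=\big(\E(A)\circ\pi_A\big)\cup\big(\E(B)\circ\pi_B\big),
\end{equation}
where $\pi_A,\pi_B$ are the projections. Consequently $\E(\Gamma_n)=\{f\circ\rho:f\in\E(P)\}$, as required in Lemma \ref{components}.

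For all $f\in\E(A)$ and $g\in\E(B)$, the map $(f\circ\pi_A,g\circ\pi_B):P\rightarrow F_2\times F_2$ is onto. So the two sets on the right of (\ref{sides}) are disjoint, and no edge joins them. In particular, $\theta_A\circ\pi_A$ and $\theta_B\circ\pi_B$ lie in distinct components of $\E(P)$.

Precomposition with $\rho$ takes these two vertices to $\theta_A\circ\alpha$ and $\theta_B\circ\beta$. If $q:F_2\rightarrow G_n$ is the quotient map, then
$$q\circ\theta_A\circ\alpha=q\circ\theta_B\circ\beta,$$
because both sides send $a,b$ to $q(a),q(b)$ and every other letter of $Z$ to $1$. As $q$ is non-trivial, (\ref{adjacent}) shows that $\theta_A\circ\alpha$ and $\theta_B\circ\beta$ are adjacent in $\E(\Gamma_n)$. By Lemma \ref{components}, $\Epi(\Gamma_n,P)=\emptyset$.
\end{proof}

\end{document}
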